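# A uniform gap for quasimorphisms vanishing on the handlebody group, and acylindricity of the compression body graph

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with curve graph $\mathcal C(S)$. Compression bodies have exterior boundary $S$. The *disc set* $\mathcal D(V)$ of a compression body $V$ is its set of *meridians*, the essential curves that bound discs in $V$. We call $V$ *nontrivial* if it has a meridian.

Let $\mathcal Q$ be the space of homogeneous quasimorphisms on $\mathrm{Mod}(S)$ that vanish on a handlebody group (hence on all of them) and on every curve stabiliser.

### Previous results

The main theorem of Ma and Wang [MW] says that, given finitely many cyclic subgroups, an infinite-dimensional subspace of $\mathcal Q$ vanishes on all of them. They use the *compression body graph*, which is equivariantly quasi-isometric to $\mathcal C(S)$ with all disc sets coned off. Maher and Schleimer [MaS] proved that this graph is hyperbolic and has infinite diameter.

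The strongest later result I know is due to Maher, Masai and Schleimer [MMS]: every loxodromic element for this graph is WPD. Together with [BF, BJM, MaS], this yields some $q\in\mathcal Q$ with $q(f)\ne0$ whenever no positive power of $f$ extends over a nontrivial compression body or is conjugate to its inverse. The constants in that argument depend on $f$, and it does not give acylindricity. Uniform bounds on defects were known without the requirement of vanishing on the handlebody group [CF, BBF].

Casson and Long [CL] and Ackermann [Ack] proved finiteness theorems for the minimal compression bodies over which a pseudo-Anosov map, or a power of it, extends. Their bounds also depend on the map. Mullican [Mul] showed that the power needed is unbounded as the genus grows.

### New results

We obtain constants that depend only on the genus.

**Theorem A.** There are constants $N=N(g)$ and $D=D(g)$ such that the following are equivalent for every $f\in\mathrm{Mod}(S)$.

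1. Some $q\in\mathcal Q$ has $q(f)\neq0$.
2. The class $f^N$ extends over no nontrivial compression body and is not conjugate to $f^{-N}$.
3. Some $q\in\mathcal Q$ has $q(f)=1$ and defect at most $D$.

Suppose these hold, and no positive power of $f$ is conjugate into any of $\langle f_1\rangle,\dots,\langle f_s\rangle$. Then some $q\in\mathcal Q$, possibly of larger defect, has $q(f)=1$ and $q(f_i)=0$ for all $i$.

**Theorem B.** The action of $\mathrm{Mod}(S)$ on the compression body graph is acylindrical.

**Theorem C.** There is $N'=N'(g)$ with the following property. Let $f$ be pseudo-Anosov. Among the nontrivial compression bodies over which some positive power of $f$ extends, at most $N'$ are minimal. The class $f^{(N')!}$ extends over each minimal one.

In particular, the power in the extension theorem of Biringer, Johnson and Minsky [BJM] can be chosen to depend only on the genus.

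All three theorems follow from a finiteness property of disc sets.

**Theorem D.** There are $K,R,N_0$, depending only on $g$, with the following property. For every geodesic $[x,y]$ in $\mathcal C(S)$ and every vertex $z$ on it, there is a set $F$ of at most $N_0$ curves, all within $K$ of $z$, such that every compression body with meridians $a,b$ satisfying
$$d(a,x)\le d(z,x)-R,\qquad d(b,y)\le d(z,y)-R$$
has a meridian in $F$.

The argument of [MaS] gives a finite set whose size depends on the subsurface projections of $x$ and $y$. The new point is the bound $N_0$. Our constants are not explicit.

## 2. Conventions and quoted results

We write $O(1)$ for a quantity bounded in terms of $g$.

A *domain* is a connected essential subsurface, up to isotopy, that is not a pair of pants. Annuli and $S$ itself are allowed. For an annulus $Y$, the symbol $\partial Y$ means its core. A *curve of* a non-annular domain is an essential nonperipheral curve in it.

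A curve *cuts* $Y$ if its subsurface projection $\pi_Y$ is nonempty, and otherwise it *misses* $Y$. For curves cutting $Y$, put $d_Y(a,b)=\operatorname{diam}(\pi_Ya\cup\pi_Yb)$. Two distinct domains are disjoint, are nested, or *overlap*. They overlap when the boundary of each cuts the other. Chains of nested domains have length at most $3g$.

- **(P1)** The graphs $\mathcal C(Y)$ are $\delta$-hyperbolic, and $d_Y(a,b)$ is bounded in terms of $i(a,b)$ [MM1, MM2].
- **(P2)** If $X$ is non-annular, $Y\subseteq X$, and $c\in\pi_X(a)$ cuts $Y$, then $a$ cuts $Y$ and $d_Y(a,c)=O(1)$ [BKMM, §2].
- **(P3)** If $Y\subsetneq Z$ and every vertex of a geodesic in $\mathcal C(Z)$ cuts $Y$, then its projection to $Y$ has diameter $O(1)$ [MM2].
- **(P4)** If $Y,U$ overlap and $a$ cuts both, then $\min\{d_Y(a,\partial U),d_U(a,\partial Y)\}=O(1)$ [Beh].
- **(P5)** For each $l$ there is $n=n(g,l)$ such that any set of more than $n$ curves contains three that cut a common domain and are pairwise more than $l$ apart in it [Wat].
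- **(P6)** The action on $\mathcal C(S)$ is *acylindrical*: for each $r$ there are $L,n$ such that at most $n$ elements move each of two given points at distance at least $L$ by at most $r$. Also, there is $\mu=\mu(g)$ such that the $\mu$-th power of each pseudo-Anosov translates a bi-infinite geodesic [Bow].

For a multicurve $\Delta$, let $S[\Delta]$ be the compression body obtained by compressing $\Delta$ and filling spheres with balls.

- **(C1)** A compression body is determined by its disc set, and inclusion corresponds to inclusion of disc sets. We have $S[\Delta]\subseteq V$ exactly when $\Delta\subseteq\mathcal D(V)$. A mapping class extends over $V$ exactly when it preserves $\mathcal D(V)$. There is a $\mathrm{Mod}(S)$-invariant *height*, with values in $\{0,\dots,2g-1\}$, that increases under proper inclusion [BV, §2].

A *bicorn* of curves $a,b$ in minimal position is a simple closed curve made of one arc of $a$ and one arc of $b$ (compare [PS]). The two common endpoints are its *corners*.

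- **(C2)** Disc sets are uniformly quasiconvex. Moreover, let $a,b$ be meridians in a non-annular domain $Z$, no boundary curve of which is a meridian. There are meridians $b=e_0,\dots,e_n=a$ in $Z$ such that consecutive terms are disjoint, $e_j$ is a bicorn of $a$ and $e_i$ for $i<j<n$, and every geodesic $[a,b]\subset\mathcal C(Z)$ lies within $O(1)$ of $\{e_i\}$ [MM3, Theorems 1.1, 1.2 and Proposition 2.1].

The sequence in (C2) is the well-nested wave replacement sequence of [MM3]. Its terms are in minimal position with $a$, and the arcs of $b$ that they use are nested, which gives the bicorn property. The replacements stay near $a\cup b$, and our hypothesis on $\partial Z$ ensures that none is peripheral.

- **(C3)** Suppose a non-annular domain $Z$ contains a meridian and is cut by every meridian. Then for each meridian $a$ there is a meridian $a'\subset Z$ with $d_Z(a,a')=O(1)$ [MS, §11].
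- **(C4)** Suppose $V=U\times[0,1]$, where $U=U\times\{0\}$ is a proper non-annular domain. Every meridian cuts both $U\times\{0\}$ and $U\times\{1\}$, and its two projections are $O(1)$ apart under the natural identification [MS, §12].

Finally, for a curve $e$ cutting a proper domain $Y$, define its *depth* by
$$\operatorname{dep}_Y(e;a,b)=\min\{d_Y(a,e),d_Y(b,e)\}.$$
A term counts as $\infty$ if the corresponding curve $a$ or $b$ misses $Y$. If $e$ misses $Y$, the depth is $0$. A uniform bound on depths is Watanabe's condition of weak tightness [Wat].

## 3. Three lemmas

### Bicorns

**Lemma 3.1.** There is $M=M(g)$ such that the following hold for every bicorn $e$ of $a$ and $b$. All domains here are proper and cut by $e$, and depths are relative to $(a,b)$.

(a) If $b$ misses $Y$, then $a$ cuts $Y$ and $d_Y(a,e)\le M$. The same holds with $a,b$ exchanged.

(b) If $Y$ is non-annular and cut by $a$ and $b$, then $d_Y(a,e)\le M(d_Y(a,b)+1)$.

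(c) If $Y_1,\dots,Y_s$ are distinct disjoint domains of depth greater than $M$, then in minimal position $e\cap\bigcup Y_j$ has at most two components. In particular, $i(e,\partial Y_j)\le4$.

(d) Two domains of depth greater than $M$ do not overlap.

*Proof.* Fix a hyperbolic metric, make $a,b$ geodesic, and let $p\subset a\cup b$ be the embedded bicorn representing $e$. Let $m$ be the geodesic multicurve formed by the boundaries of the disjoint domains under consideration. Give each component of length $\ell$ its standard collar, of half-width $\operatorname{arsinh}(1/\sinh(\ell/2))$.

Call the collars and the closures of their complementary components *pieces*. Each of our domains is represented by a piece. Call the lifts to $\mathbb H^2$ of the collar boundaries *walls*. The choice of width has two standard consequences.

- A convex set missing the interior of a lifted collar projects to an interval of length at most $\ell$ on its core.
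- A lift of a simple closed geodesic that meets a lifted collar either is the core or crosses from side to side. It therefore meets each wall at most once.

Suppose $e$ crosses $m$, and let $\tilde p$ be a lift of $p$. List in order the walls $w_k$, $k\in\mathbb Z$, that separate its ends. Let $B_k$ be the lifted piece between $w_k$ and $w_{k+1}$. Let $p_k$ be the subpath of $\tilde p$ from its first visit to $w_k$ to its first visit to $w_{k+1}$.

Modulo the period of $\tilde p$, the indices $k$ correspond to the arcs into which the pieces cut the geodesic $e$. Call $k$ *exceptional* if the interior of $p_k$ contains a corner. There are at most two exceptional indices per period. For every other index, $p_k$ is the intersection of $B_k$ with a lift of $a$ or $b$.

For (c), it thus suffices to show that $Y$ has depth $O(1)$ whenever some nonexceptional $B_k$ covers $Y$. If $e$ does not cross $m$, then (c) is trivial.

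*Non-annular $Y$.* If a nonexceptional $B_k$ covers $Y$, then $e$ shares an arc class in $Y$ with $a$ or $b$. This gives the required depth bound, as well as (a) and (b).

Otherwise, homotope each $p_k$ into $B_k$ by collapsing its excursions onto walls. If $e$ is a curve of $Y$, do this equivariantly to all of $\tilde p$. We obtain a representative $p^*$ of $e$ whose part in the interior of $Y$ consists of at most four geodesic segments. They are subarcs of $p$ with disjoint interiors, and each lies in $a$ or $b$.

A curve in $\pi_Y(a)$ crosses each component of $a\cap Y$ at most twice. If $b$ misses $Y$, all the segments lie in $a$, and (a) follows from (P1).

For (b), take a geodesic $\gamma_0,\dots,\gamma_r$ in $\mathcal C(Y)$ from $\pi_Y(a)$ to $\pi_Y(b)$, and realise its vertices as closed geodesics. If $\gamma_0$ crosses each $b$-segment of $p^*$ at most twice, then $i(\gamma_0,e)\le8$ and we are done. Otherwise take a minimal subarc $J_0\subset\gamma_0$ that crosses some $b$-segment $\sigma$ three times. Let $t$ be the first index such that $\gamma_t$ crosses $\sigma$ at most twice; it exists because $\gamma_r$ does so. For $0<i<t$, choose a subarc $J_i\subset\gamma_i$ crossing $\sigma$ exactly three times.

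We claim that each graph $\sigma\cup J_i$ carries a curve $\eta_i$ of $Y$ that traverses each edge at most twice. Its regular neighbourhood is a one-holed torus, where this is clear, or a pair of pants. Suppose all three boundary curves of the pants are trivial or peripheral in $Y$. Since $Y$ is not a pair of pants, the graph then lies in a peripheral annulus. So a lift of $\sigma$ crosses three distinct translates of a lift of $\gamma_i$ under a peripheral cyclic group. These translates bound pairwise disjoint half-planes, and a geodesic cannot cross three of them. This proves the claim.

Put $\eta_t=\gamma_t$. The arc $J_0$ crosses each segment of $p^*$ at most three times, and $i(\gamma_i,\gamma_{i+1})\le2$. Hence $i(e,\eta_0)$ and all $i(\eta_i,\eta_{i+1})$ are $O(1)$. Now (P1) gives (b).

*Annular $Y$.* Let $B=B_k$ cover $Y$, and let $h$ generate its stabiliser. Let $E$ be the union of $p_{k-1},p_k,p_{k+1}$ and the two closed regions beyond $w_{k-1}$ and $w_{k+2}$. These two regions are convex and miss $B$. The set $E$ is connected and accumulates at both ends of $\tilde p$. So if $\tilde a$ is a lift of $a$ crossing $B$, then
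$$d_Y(a,e)\le\#\{j:h^j\tilde a\cap E\neq\emptyset\}+O(1).$$

The set $E\setminus\operatorname{int}B$ is a union of $O(1)$ convex sets. Each meets at most three translates $h^j\tilde a$, by the projection bound applied to it and to the rays of $\tilde a$ outside $B$. It remains to count the translates meeting $E\cap B$.

If $k$ is nonexceptional, we may assume $p_k=\tilde a\cap B$. For $j\ne0$, the arc $h^jp_k$ lies on a different lift of the embedded curve $p$. Thus $E\cap B$ meets only one translate, and the depth is $O(1)$.

In case (a), the curve $a$ must cross $Y$, since otherwise $p$ misses its core. Each $a$-segment of $E$ meets at most one translate. Each $b$-segment either misses $B$ or is an arc of its core of length less than $\ell$. Again the count is $O(1)$. This completes (a), (b) and (c).

For (d), suppose $Y,U$ overlap and both have large depth. By (a), the curve $a$ cuts both. By (c) and (P1), both $d_Y(e,\partial U)$ and $d_U(e,\partial Y)$ are $O(1)$. After increasing $M$, this contradicts (P4). ∎

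### Changing endpoints

**Lemma 3.2.** For each $k$ there is $R(k)$ with the following property. Let $Z$ be non-annular, let $z$ be a vertex of a geodesic $[a,b]\subset\mathcal C(Z)$, and let $x,y$ cut $Z$. Suppose the geodesics from $a$ to $\pi_Z(x)$ and from $b$ to $\pi_Z(y)$ stay at least $R(k)$ from $z$. Let $e$ be a curve of $Z$ within $k$ of $z$, and let $Y\subsetneq Z$. Then at least one of the following holds.

1. All of $a,b,x,y$ cut $Y$, and $d_Y(a,x),d_Y(b,y)=O(1)$.
2. Both $\operatorname{dep}_Y(e;a,b)$ and $\operatorname{dep}_Y(e;x,y)$ are $O(1)$.

In particular, the two depths differ by $O(1)$.

*Proof.* By (P2), we may assume $x,y$ are curves of $Z$. Take $R(k)$ much larger than $k+\delta$. Then $z$ is within $2\delta+1$ of a vertex $z'\in[x,y]$. Choose a component $c$ of $\partial Y$ that is a curve of $Z$. Every vertex missing $Y$ is within distance $1$ of $c$.

If $d_Z(c,z)\le R(k)-2$, then (P3) gives (1). Otherwise all vertices of $[e,z]$ and $[e,z']$ cut $Y$. The halves $[z,a]$ and $[z,b]$ cannot both contain a vertex missing $Y$, since two such vertices would be within $2$ of each other and hence of $z$. The same holds for $[z',x]$ and $[z',y]$. Now (P3) gives (2). ∎

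### Finding a meridian by boundedly many surgeries

The next lemma adapts the classical boundary compression argument, as used in [Har]. Call a connected subset of $V$ *full* if its fundamental group surjects onto $\pi_1V$. The surface $S$ is full. No component of the complement of a meridian disc is full, because the disc defines a nontrivial free splitting.

**Lemma 3.3.** Let $W\subset S$ be a compact connected subsurface that contains a meridian of $V$ and is not full. Let $a$ be any meridian. Then there are nonempty multicurves $m_0,\dots,m_k$, with $k\le1-\chi(W)$, such that:

- $m_0$ consists of components of $\partial W$;
- each curve of $m_{i+1}$ belongs to $m_i$, or to $\pi_X(a)$ for a non-annular complementary domain $X$ of $m_i$;
- $m_k$ contains a meridian or is disjoint from $a$.

*Proof.* Consider compact two-sided surfaces $P$, properly embedded in $V$, with $\partial P\subset S$. Call $P$ *obstructing* if some loop in $V$ cannot be freely homotoped off $P$. Equivalently, some element of $\pi_1V$ is hyperbolic on the tree dual to the preimage of $P$ in the universal cover. We need three observations.

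(i) If $P$ is obstructing, so is one of its components: choose one whose edges occur on a hyperbolic axis. If $P$ is not obstructing, then the finitely generated group $\pi_1V$ fixes a vertex by Serre's lemma, so some component of $V\setminus P$ is full.

(ii) An obstructing surface has a boundary curve that is essential in $S$. Indeed, every loop can be homotoped into $S$, and then off any collection of discs.

(iii) Surgery along a compression or boundary compression disc $\Delta$, essential or not, preserves the obstructing property. A loop missing the new surface can be pushed out of $\Delta\times I$ through the side that lay in $P$, and it then misses $P$.

Let $\Delta_0$ be a meridian disc with boundary in $W$, and take the frontier of a regular neighbourhood of $W\cup\Delta_0$. This neighbourhood has the same image in $\pi_1V$ as $W$, and the other complementary components miss $\Delta_0$. So none of them is full. By (i), the frontier has an obstructing component $P$. It satisfies $\partial P\subseteq\partial W$ up to isotopy, and $\chi(P)\ge\chi(W)$.

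Fix a disc $A$ bounded by $a$. After each surgery below, retain one obstructing component. For an ordinary compression this does not decrease $\chi$.

First remove the inessential boundary curves of $P$ by compressing along pushed-in innermost discs of $S$. Put $\partial P$ in minimal position with $a$, and remove the circles of $A\cap P$ by compressing along innermost subdiscs of $A$. Record $\partial P$, which is nonempty by (ii), as the next multicurve. Stop if it contains a meridian or misses $a$.

Otherwise $\chi(P)\le0$. Boundary compress $P$ along an outermost subdisc of $A$. This raises $\chi$ by one and surgers $\partial P$ along an arc $\alpha$ of $a\setminus\partial P$, so the new essential boundary curves have the required form.

Suppose the result has two components, one of them a disc. The boundary of that disc consists of $\alpha$ and an arc of $\partial P$, and it is essential by minimal position. Record this meridian and stop. In every other case the retained component has larger Euler characteristic than $P$, and we repeat. There are at most $1-\chi(W)$ boundary compressions. ∎

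## 4. Proof of Theorem D

**Proposition 4.1.** There is $K_0=K_0(g)$ with the following property. If $a,b$ are meridians of $V$ and $z$ is a vertex of a geodesic $[a,b]\subset\mathcal C(S)$, then $V$ has a meridian $e$ such that
$$d(e,z)\le K_0\quad\text{and}\quad \operatorname{dep}_Y(e;a,b)\le K_0\ \text{ for all proper domains }Y.$$

*Proof.* Suppose that $(V_n,a_n,b_n,z_n)$ is a counterexample for the constant $n$. Fix a nonprincipal ultrafilter on $\mathbb N$. In this proof all objects are sequences indexed by $n$, the index is suppressed, and assertions hold for almost every $n$. A numerical sequence is *bounded* if its ultralimit is finite, and *infinite* otherwise.

Call a curve $c$ *shallow* if $d(c,z)$ and $\sup_Y\operatorname{dep}_Y(c;a,b)$ are bounded. Call a proper domain $Y$ *deep for $c$* if $\operatorname{dep}_Y(c;a,b)$ is infinite. A curve at bounded distance from $z$ is shallow exactly when it has no deep domain: if the supremum is infinite, choose domains nearly attaining it. Every deep domain lies in a maximal deep domain.

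By assumption, **no meridian is shallow**. In particular, $a$ and $b$ are infinitely far from $z$. They therefore cut every domain whose boundary is at bounded distance from $z$.

**Step 1.** *Let $W$ be a connected subsurface of bounded Euler characteristic whose essential boundary curves are shallow. If $W$ contains a meridian, then $W$ is full.*

Otherwise apply Lemma 3.3. We show inductively that the curves of each $m_i$ are shallow. Let $c\in m_{i+1}$ cut a proper domain $Y$. If a curve of $m_i$ cuts $Y$, then its depth differs from that of $c$ by $O(1)$, since the two curves are disjoint. If not, then $Y$ lies in the complementary domain $X$ with $c\in\pi_X(a)$, and $d_Y(c,a)=O(1)$ by (P2). Also, each step moves distance at most one in $\mathcal C(S)$.

The number of steps is bounded, so the curves of $m_k$ are shallow. They therefore intersect $a$. Hence one of them is a meridian, a contradiction.

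**Step 2. Choosing a subsurface to work in.**

Call a domain $Z$ a *host* if either $Z=S$, or $Z$ is proper and non-annular, has shallow boundary, contains a meridian, and has $d_Z(a,b)$ infinite. Choose a host $Z$ that is minimal under nesting.

If $Z=S$, put $(a',b',z')=(a,b,z)$. Otherwise $Z$ is full by Step 1, so every meridian cuts it. By (C3), there are meridians $a',b'\subset Z$ with $d_Z(a,a'),d_Z(b,b')=O(1)$. Choose $z'\in[a',b']\subset\mathcal C(Z)$ at bounded distance from $a'$, but far enough from it that Lemma 3.2 applies to the pairs $(a',b')$ and $(a,b)$. The constant $k=k(g)$ used in that lemma is specified in Step 4.

Let $b'=e_0,e_1,\dots$ be the sequence of meridians from (C2), ending at $a'$. Call a term *central* if it is within $k$ of $z'$ in $\mathcal C(Z)$.

Let $e$ be central. It is a bicorn of $a',b'$ at bounded distance from $z$, so it has a deep domain. All its deep domains are properly nested in $Z$. Indeed, when $Z\neq S$, the distance $d_Z(a,e)$ is bounded, and any domain cut by $e$ and not contained in $Z$ is also cut by the shallow multicurve $\partial Z$, which is disjoint from $e$.

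By Lemma 3.2, in each $Y\subsetneq Z$ the depths of $e$ relative to $(a,b)$ and $(a',b')$ differ by $O(1)$. So Lemma 3.1 applies to all deep domains of $e$.

**Step 3.** *If $e$ is central and $Y$ is a maximal deep domain for $e$, then $\partial Y$ is shallow.*

Let $c$ be a component of $\partial Y$. By Lemma 3.1(c), we have $i(c,e)\le4$, so $d(c,z)$ is bounded. Let $U$ be a proper domain cut by $c$. It overlaps $Y$ or properly contains $Y$. By Lemma 3.1(d) and maximality, $U$ is not deep for $e$. If $e$ cuts $U$, then (P1) shows that $U$ is not deep for $c$.

If $e$ misses $U$, then $U$ overlaps $Y$ and $d_Y(e,\partial U)=O(1)$. Thus $d_Y(a,\partial U)$ is infinite, and (P4) gives $d_U(a,c)=O(1)$. Again $U$ is not deep for $c$.

**Step 4.** *Some central $e$ has a unique maximal deep domain $U$, and $e\cap U$ is a single arc.*

By (C2), we can start with a term $e_j$ within $O(1)$ of $z'$. Let $Y$ be a maximal deep domain for it. Every $e_i$ with $i<j$ cuts $Y$. Otherwise Lemma 3.1(a), applied to the bicorn $e_j$ of $a'$ and $e_i$, would bound $d_Y(a',e_j)$.

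The numbers $\operatorname{dep}_Y(e_i;a',b')$, for $0\le i\le j$, therefore change by $O(1)$ at each step. The first is $O(1)$ and the last is infinite. Choose $0<i<j$ for which this depth is bounded but greater than $M$.

Both $e_i$ and $e_j$ meet $\partial Y$ at most four times, so $d_Z(e_i,e_j)=O(1)$. We will make at most $3g$ such moves. Choose $k$ in Step 2 large enough that all the resulting curves are central.

Let $U$ be a maximal deep domain for $e_i$. It is not $Y$, and it does not overlap $Y$ by Lemma 3.1(d). It does not properly contain $Y$, because $\partial Y$ is shallow by Step 3 and $i(e_i,\partial Y)\le4$. So either $U\subsetneq Y$ or $U$ is disjoint from $Y$. If some such $U$ is nested in $Y$, repeat the move with $(e_i,U)$ in place of $(e_j,Y)$.

After at most $3g$ moves, we reach a central $e$ and a domain $Y$ with $\operatorname{dep}_Y(e;a',b')>M$, such that all maximal deep domains of $e$ are distinct and disjoint from $Y$. They are also disjoint from each other, by Lemma 3.1(d). The domain $Y$ uses at least one of the two components allowed by Lemma 3.1(c). This proves Step 4.

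**Step 5. The contradiction.**

Take $e,U$ from Step 4, and let $W$ be a regular neighbourhood of $U\cup e$.

We check that each essential component $c$ of $\partial W$ is shallow. It is disjoint from $e$ and from $\partial U$, which is shallow by Step 3. Let $X$ be a proper domain cut by $c$. If $\partial U$ cuts $X$, then $c$ has bounded depth in $X$. Otherwise $X$ is disjoint from $U$, so $e$ must cut $X$. All deep domains of $e$ lie in $U$, so again $c$ has bounded depth in $X$.

By Step 1, $W$ is full. It is obtained from $U$ by attaching one band, and the meridian $e$ runs over this band once. So $\pi_1U$ and $\pi_1W$ have the same image in $\pi_1V$, and $U$ is full. In particular, $U$ is not an annulus, since $H_1(V)$ has rank at least $g\ge2$.

By Lemma 3.1(b), the distance $d_U(a',b')$ is infinite. By Lemma 3.2, so is $d_U(a,b)$. If $U$ contained a meridian, it would be a host properly nested in $Z$. So it contains none, and the loop theorem shows that $\pi_1U\to\pi_1V$ is injective.

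This map is therefore an isomorphism. As $V$ is irreducible, it follows that $V\cong U\times[0,1]$ with $U=U\times\{0\}$ [Hem, Theorem 10.2]. Applying (C4) to $a$, $b$ and $e$ shows that $U\times\{1\}$ is deep for $e$. This domain is not contained in $U$, contradicting Step 4. ∎

*Proof of Theorem D.* Let $F$ be the set of curves $e$ with $d(e,z)\le K$ and $\operatorname{dep}_Y(e;x,y)\le K$ for all proper $Y$.

Let $a,b$ be as in the statement. The geodesics $[a,x]$ and $[b,y]$ stay at least $R$ from $z$. For large $R$, the point $z$ is therefore within $2\delta+1$ of a vertex of $[a,b]$. Apply Proposition 4.1 at that vertex, and then Lemma 3.2. For suitable $K$ and $R$, the resulting meridian lies in $F$.

The set $F$ has diameter at most $2K$ in $\mathcal C(S)$. Among any three of its members that cut a proper domain, two are within $K$ of the projection of the same endpoint $x$ or $y$. So (P5), with $l=2K$, bounds $|F|$. ∎

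## 5. Disc sets along a pseudo-Anosov axis

The following lemma is a uniform version of a finiteness lemma of Casson and Long [CL]. Put $N_1=(6g-6)^{2g-1}$.

**Lemma 5.1.** For any set $E$ of curves, at most $N_1$ compression bodies are minimal subject to $E\subseteq\mathcal D(V)$.

*Proof.* We build a rooted tree of compression bodies, starting with the trivial one. A node $T$ with $E\subseteq\mathcal D(T)$ has no children. For any other node, choose $c\in E\setminus\mathcal D(T)$ and a multicurve $\Delta$ with $S[\Delta]=T$ that minimises $i(\Delta,c)$.

If $i(\Delta,c)=0$, the only child is $S[\Delta\cup c]$. Otherwise consider each arc of $c\setminus\Delta$ with both ends on the same side of one component $d$ of $\Delta$. Surgery on $d$ along this arc gives curves $d',d''$ that cobound a pair of pants with $d$. They are not both meridians of $T$, since replacing $d$ by $d'\cup d''$ would then preserve $S[\Delta]$ and reduce $i(\Delta,c)$. Declare $S[\Delta\cup d'\cup d'']\supsetneq T$ to be a child.

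There are at most $6g-6$ isotopy classes of such arcs. By (C1), the tree has depth at most $2g-1$, so it has at most $N_1$ leaves.

Suppose $E\subseteq\mathcal D(V)$ and $V$ contains a node $T$ with $E\not\subseteq\mathcal D(T)$. Then $V$ contains a child of $T$. This is clear if $i(\Delta,c)=0$. Otherwise use an outermost arc of intersection of a disc bounded by $c$ with discs bounded by $\Delta$. So $V$ contains a leaf whose disc set contains $E$, and if $V$ is minimal it equals that leaf. ∎

For a pseudo-Anosov $u$, let $\tau(u)$ be its stable translation length on $\mathcal C(S)$. An *axis* is a bi-infinite geodesic $A$ from its repelling to its attracting fixed point. By (P6), axes exist and $\tau(u)\ge1/\mu$. By hyperbolicity, $u^iA(t)$ is within $O(1)$ of $A(t+i\tau(u))$.

**Proposition 5.2.** There is $B=B(g)$ such that the following hold for every pseudo-Anosov $u$ with axis $A$.

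(i) If a positive power of $u$ extends over a nontrivial $V$, then $A$ lies in the $B$-neighbourhood of $\mathcal D(V)$.

(ii) If there is no such $V$, then the nearest-point projection of every disc set to $A$ has diameter at most $B\tau(u)$.

*Proof.* In (i), the orbit of a meridian under that power accumulates at both ends of $A$, and we apply quasiconvexity.

For (ii) we use a pigeonhole and height argument in the spirit of [CL, MaS]. Say that $V$ *spans* $[s,t]$ if $\mathcal D(V)$ comes within $\rho$ of both $A(s)$ and $A(t)$. By quasiconvexity, we can fix $\rho=\rho(g)\ge K$ so that a disc set whose projection has sufficiently large diameter $L$ spans an integer interval of length $L-O(1)$.

Put $N_2=N_0^2N_1$. Choose an integer $\ell\le O(1)\,\tau(u)$ such that $u^i$ moves points of $A$ by at most $\ell-\rho-R$ for $0\le i\le N_2$.

Suppose $V$ spans $[s,t]$, where $t-s\ge2\ell$. Each $\mathcal D(u^iV)$, for $0\le i\le N_2$, comes within $\ell-R$ of $A(s)$ and of $A(t)$. Apply Theorem D to $A[s,t]$ at the points $A(s+\ell)$ and $A(t-\ell)$, obtaining sets $F_-$ and $F_+$. Each $u^iV$ has meridians $d_-\in F_-$ and $d_+\in F_+$, so it contains a compression body that is minimal for such a pair.

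By Lemma 5.1, there are at most $N_2$ of these minimal bodies in total. Hence $u^iV$ and $u^jV$ contain the same one, $V'$, for some $i<j$. It spans $[s+\ell,t-\ell]$. If it had the same height as $V$, then $u^iV=V'=u^jV$, contrary to hypothesis. So it has smaller height.

This step cannot be performed $2g$ times. Thus no compression body spans an interval of length $4g\ell$ or more, which proves (ii). ∎

*Proof of Theorem C.* By Proposition 5.2(i) and Theorem D, a single set $F$ of at most $N_0$ curves meets the disc sets of all the compression bodies in question.

Take finitely many minimal ones that share a meridian $d\in F$. Choose $k>0$ such that $f^k$ preserves them all, and put $E=\langle f^k\rangle d$. The map $f^k$ permutes the finitely many bodies that are minimal subject to $E\subseteq\mathcal D(V)$, so each of these is preserved by a power of $f$. Each of our chosen bodies contains one of them, and equals it by minimality. So at most $N_1$ bodies were chosen.

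The total number is therefore at most $N'=N_0N_1$. Since $f$ permutes the minimal bodies, $f^{(N')!}$ preserves each of them. ∎

Projection to $A$ increases distances by at most $O(1)$, and $f^k$ shifts projections by $k\tau(f)$ up to $O(1)$. So Proposition 5.2(ii) also gives a uniform estimate for Heegaard distance.

**Corollary 5.3.** There is $k_0=k_0(g)$ with the following property. If $f$ is pseudo-Anosov and no positive power of $f$ extends over a nontrivial compression body, then for every handlebody $V$ and every $k\ge1$,
$$d\big(\mathcal D(V),f^k\mathcal D(V)\big)\ge(k-k_0)\,\tau(f).$$

## 6. Proof of Theorem A

We use Fujiwara's counting quasimorphisms [Fuj, §3] (see also [BF]), and treat orientations as in [CF].

Let $w$ be an oriented edge path of length at least $2$ in $\mathcal C(S)$. For an edge path $\alpha$, let $|\alpha|_w$ be the maximal number of non-overlapping $\mathrm{Mod}(S)$-translates of $w$ in $\alpha$. Put
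$$c_w(x,y)=d(x,y)-\min_\alpha\big(|\alpha|-|\alpha|_w\big),$$
where $\alpha$ runs over paths from $x$ to $y$. Fujiwara proves that minimising paths are uniform quasigeodesics, and that $h\mapsto c_w(x,hx)-c_{w^{-1}}(x,hx)$ is a quasimorphism with defect bounded in terms of $\delta$ alone. Its homogenisation $q_w$ is independent of $x$ and has defect $O(1)$. If a minimising path contains no translate of $w$, then $c_w(x,y)=0$.

We also need a standard consequence of acylindricity.

**Lemma 6.1.** For each $r$ there are $n_1,k_1$ with the following property. Suppose $u,v$ translate geodesics $A,A'$ forwards by the same integer $\tau\ge1$, and $d(A(t),A'(t))\le r$ for $0\le t\le n_1\tau$. Then $u^k=v^k$ for some $1\le k\le k_1$.

*Proof.* Let $L,k_1$ be the acylindricity constants for $2r$, and take $n_1\ge L+k_1$. The elements $u^{-i}v^i$, for $0\le i\le k_1$, move $A'(0)$ and $A'(L)$ by at most $2r$. So two of them coincide. ∎

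Fix $r=r(g)$ such that any sufficiently long geodesic subpath of a minimising path from $x$ to $y$ synchronously $r$-fellow-travels a forward subsegment of $[x,y]$. Take $k_1$ from Lemma 6.1. Choose $N$ divisible by $\mu\cdot k_1!$ and by $(N')!$, and such that the $N$-th power of every class that is not pseudo-Anosov fixes a curve.

**(3) implies (1)** trivially.

**(1) implies (2).** A homogeneous quasimorphism is conjugation invariant, so it vanishes on elements conjugate to their inverses. It remains to show that each $q\in\mathcal Q$ vanishes on each $h$ that extends over a nontrivial compression body $V$.

Choose a handlebody $H\supseteq V$ and a curve $d\in\mathcal D(V)$. The curves $h^kd$ are meridians of $H$ of the same topological type as $d$, and the handlebody group of $H$ is transitive on such meridians. So $h^k$ is the product of an element of that group and an element fixing $d$. Hence $q(h^k)$ is bounded and $q(h)=0$.

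**(2) implies (3).** By the choice of $N$, the class $f$ is pseudo-Anosov. By Theorem C, no positive power of $f$ extends over a nontrivial compression body. Let $u=f^\mu$ translate the geodesic $A$ by the integer $\tau\ge1$. Put $w=A[0,n\tau]$, where $n$ is large and depends only on $g$.

Let $h$ preserve a nontrivial $V$, and take $x\in\mathcal D(V)$. By quasiconvexity, minimising paths from $x$ to $h^kx$ stay within $O(1)$ of $\mathcal D(V)$. If one contained a translate of $w^{\pm1}$, then some disc set would have a projection to $A$ of diameter at least $n\tau-O(1)$. For large $n$ this contradicts Proposition 5.2(ii). So $q_w(h)=0$. Taking $V$ to be a handlebody, or $S[c]$ for a curve $c$, shows that $q_w\in\mathcal Q$.

Now take $x=A(0)$. The path along $A$ gives $c_w(x,u^{nk}x)\ge k$. Suppose a minimising path from $x$ to $u^{nk}x$ contained a translate $hw^{-1}$. Lemma 6.1, applied to $u$ and $hu^{-1}h^{-1}$, would give $u^j=hu^{-j}h^{-1}$ for some $1\le j\le k_1$. Then $f^N$ would be conjugate to $f^{-N}$. Hence $c_{w^{-1}}(x,u^{nk}x)=0$, and
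$$q_w(f)\ge\frac1{\mu n}.$$
So $q_w/q_w(f)$ has defect bounded in terms of $g$, which proves (3).

**The last assertion.** Every $q\in\mathcal Q$ vanishes on those $f_i$ that are not pseudo-Anosov. For each other $f_i$, choose positive powers of $u$ and $f_i$ that translate $A$ and a geodesic $A_i$ by the same integer $\tau_i$. Increase $n$ so that $n\tau\ge n_1\tau_i$ for all these $i$. By Lemma 6.1 and the hypothesis, no minimising path between points of $A_i$ contains a translate of $w^{\pm1}$. So $q_w(f_i)=0$. ∎

Ma and Wang used their theorem to disprove Reznikov's conjecture on bounded width of Heegaard splittings. Theorem A gives a uniform dichotomy for a related width. Let $\|f\|$ be the least number of factors needed to write $f$ as a product in which each factor is a commutator or extends over some nontrivial compression body.

**Corollary 6.2.** For every $f$, either $\|f^{2Nk}\|\le1$ for all $k\ge1$, or $\|f^k\|\ge k/(2D)$ for all $k\ge1$.

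*Proof.* If (2) fails, then $f^{2Nk}$ extends over a nontrivial compression body or is a commutator. Otherwise take $q$ as in (3). It has absolute value at most $D$ on each allowed factor, so $k=q(f^k)\le2D\|f^k\|$. ∎

## 7. Proof of Theorem B

Let $\widehat{\mathcal C}$ be obtained from $\mathcal C(S)$ by joining any two curves that lie in a common disc set, and let $\hat d$ be its metric. It is equivariantly quasi-isometric to the compression body graph [MaS], so it suffices to prove that the action on $\widehat{\mathcal C}$ is acylindrical.

By quasiconvexity and [KR, Corollary 2.4], the graph $\widehat{\mathcal C}$ is hyperbolic, and each geodesic $\gamma$ of $\mathcal C(S)$ is uniformly Hausdorff close in $\widehat{\mathcal C}$ to a geodesic with the same endpoints. In particular,
$$\hat d(\gamma(s),\gamma(t))+\hat d(\gamma(t),\gamma(s'))\le\hat d(\gamma(s),\gamma(s'))+O(1)\qquad(s\le t\le s').\tag{7.1}$$

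Fix $\varepsilon>0$. From now on $O(1)$ may also depend on $\varepsilon$. Suppose $\hat d(x,y)\ge7\Lambda$, where $\Lambda$ is a large integer, and let $G$ be the set of mapping classes that move both $x$ and $y$ by at most $\varepsilon$ in $\widehat{\mathcal C}$. We must bound $|G|$.

Let $\gamma$ be a geodesic of $\mathcal C(S)$ from $x$ to $y$. For $1\le i\le6$, let $t_i$ be the first time at which $\hat d(x,\gamma(t_i))=i\Lambda$.

**Each $h\in G$ shifts the middle of $\gamma$.** Hyperbolicity of $\widehat{\mathcal C}$ gives $\hat d(\gamma(t),h\gamma(t))=O(1)$ for all $t$. The curve graph geodesics $[x,hx]$ and $[y,hy]$ have $\hat d$-diameter $O(1)$. For large $\Lambda$, thin quadrilaterals therefore place $h\gamma(t_1)$ and $h\gamma(t_6)$ within $2\delta$ of $\gamma$ in $\mathcal C(S)$. By (7.1), the nearby points of $\gamma$ occur in the same order as $t_1,t_6$. So there is an integer $s_h$ such that, for $t_1\le t\le t_6$,
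$$d(h\gamma(t),\gamma(t+s_h))=O(1),\qquad \hat d(\gamma(t),\gamma(t+s_h))=O(1).\tag{7.2}$$

We have $3|s_h|<t_{i+1}-t_i$ for $1\le i\le5$. Otherwise at most three shifts by $s_h$ would cross $[t_i,t_{i+1}]$, and (7.1) and (7.2) would give $\Lambda=O(1)$.

Put $L=\max_{h\in G}|s_h|$. For $h,h'\in G$, the element $u=h'^{-1}h$ satisfies
$$d\big(u\gamma(t),\gamma(t+s_h-s_{h'})\big)=O(1)\qquad(t_2\le t\le t_5).\tag{7.3}$$
By (P6), for large $\Lambda$ each value of $s_h$ is taken by $O(1)$ elements of $G$. It remains to bound the number of values.

**Large differences of shifts are comparable to $L$.** Suppose $s=s_h-s_{h'}\ge T$, where $T$ is a sufficiently large constant depending on $g$ and $\varepsilon$. Let $p=\gamma(t)$ with $t_3\le t\le t_4$. By (7.3), the points $up$ and $u^2p$ are within $O(1)$ of $\gamma(t+s)$ and $\gamma(t+2s)$. By the local-to-global principle, the broken geodesic through the $u$-orbit of $p$ is a uniform quasigeodesic. So $u$ is pseudo-Anosov, $\tau(u)\le s+O(1)$, and $\gamma[t_3,t_4]$ lies within $O(1)$ of an axis $A$ of $u$.

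Case (i) of Proposition 5.2 would give $\hat d(\gamma(t_3),\gamma(t_4))=O(1)$, which is false for large $\Lambda$. So case (ii) holds, and the endpoints of any edge of $\widehat{\mathcal C}$ have projections to $A$ at most $B\tau(u)$ apart.

By (7.2), the segment $\gamma[t_3,t_4]$ contains two points at distance $L$ in $\mathcal C(S)$ and at distance $O(1)$ in $\widehat{\mathcal C}$. Projecting them to $A$ gives $L\le\kappa s$, where $\kappa=\kappa(g,\varepsilon)$.

Thus any two shifts differ either by less than $T$ or by at least $L/\kappa$. They are integers in $[-L,L]$, so they take at most $(2\kappa+1)T$ values. This bounds $|G|$ in terms of $g$ and $\varepsilon$. ∎

## References

- [Ack] R. Ackermann, *An alternative approach to extending pseudo-Anosovs over compression bodies*, arXiv:1303.3534.
- [BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Stable commutator length on mapping class groups*, Ann. Inst. Fourier 66 (2016).
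- [Beh] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BF] M. Bestvina, K. Fujiwara, *Bounded cohomology of subgroups of mapping class groups*, Geom. Topol. 6 (2002).
- [BJM] I. Biringer, J. Johnson, Y. Minsky, *Extending pseudo-Anosov maps into compression bodies*, J. Topol. 6 (2013).
- [BKMM] J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, *Geometry and rigidity of mapping class groups*, Geom. Topol. 16 (2012).
- [Bow] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).
- [BV] I. Biringer, N. Vlamis, *Automorphisms of the compression body graph*, J. London Math. Soc. 95 (2017).
- [CF] D. Calegari, K. Fujiwara, *Stable commutator length in word-hyperbolic groups*, Groups Geom. Dyn. 4 (2010).
- [CL] A. Casson, D. Long, *Algorithmic compression of surface automorphisms*, Invent. Math. 81 (1985).
- [Fuj] K. Fujiwara, *The second bounded cohomology of a group acting on a Gromov-hyperbolic space*, Proc. London Math. Soc. 76 (1998).
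- [Har] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002).
- [Hem] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.
- [KR] I. Kapovich, K. Rafi, *On hyperbolicity of free splitting and free factor complexes*, Groups Geom. Dyn. 8 (2014).
- [MaS] J. Maher, S. Schleimer, *The compression body graph has infinite diameter*, arXiv:1803.06065.
- [MM1] H. Masur, Y. Minsky, *Geometry of the complex of curves I*, Invent. Math. 138 (1999).
- [MM2] H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
- [MM3] H. Masur, Y. Minsky, *Quasiconvexity in the curve complex*, Contemp. Math. 355 (2004).
- [MMS] J. Maher, H. Masai, S. Schleimer, *Quotients of the curve complex*, arXiv:2010.13360.
- [MS] H. Masur, S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).
- [Mul] C. Mullican, *Extending powers of pseudo-Anosovs*, arXiv:1910.05249.
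- [MW] J. Ma, J. Wang, *Quasi-homomorphisms on mapping class groups vanishing on a handlebody group*, arXiv:1907.03290.
- [PS] P. Przytycki, A. Sisto, *A note on acylindrical hyperbolicity of mapping class groups*, arXiv:1502.02176.
- [Wat] Y. Watanabe, *Uniform local finiteness of the curve graph via subsurface projections*, arXiv:1312.5040.
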